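# Number Fields from their Shapes

Claude

*Autonomous unpublished manuscript*

*(with and without a complex place)*

## Introduction

Minkowski taught us to see the ring of integers $\mathcal O_K$ of a number field as a Euclidean lattice, with square norm $\sum_x|x(\alpha)|^2$, the sum taken over all embeddings $x:K\to\mathbb C$. The lattice remembers addition and lengths, and it forgets multiplication. Forgetting a little more, we project $\mathcal O_K$ orthogonally to $1$ and keep the result only up to similarity. What remains is the *shape* of $K$. The problem is to decide when the shape is a complete invariant, that is, when it determines $K$ up to isomorphism (see the introduction of [Ho]). We treat three forms of this problem.

**The degree.** All quadratic fields have the same shape, and so do all cyclic cubic fields. But a cubic field with a complex place is determined by its shape. For which degrees does a complex place suffice?

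**The Galois group.** Fields with equal shapes are easy to produce from subfields. Does this stop when the Galois group is large, as it is for a generic field?

**The totally real fields.** Here the inner products are rational, and the shape carries less information. What does it determine together with the discriminant?

Shapes were introduced by Terr [T]. Bhargava and Harron [BH] proved that they are equidistributed for $S_n$-fields with $n\le5$. Harron [Ha] proved that the shape is a complete invariant of complex cubic fields, and Holmes [Ho] proved the same for pure fields of prime degree. Galois quartic fields are treated in [HH], cyclic fields in [BM], and pure fields of general degree in [Ng]. For totally real $S_n$-fields, Mantilla-Soler and Rivera [MR] showed that the integral trace form is a complete invariant under a bound on the ramification, which holds for example when the different is square-free.

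Here we settle the question of the degree.

**Theorem A.** *A field of odd prime degree with a complex place is determined by its shape among all number fields. If $n\ge2$ is not an odd prime, there are two non-isomorphic fields of degree $n$, each with a complex place, that have the same shape.*

We also settle the generic case in every degree, with no condition on ramification.

**Theorem B.** *A field of degree $n\ge3$ with a complex place and Galois group $A_n$ or $S_n$ is determined by its shape among all number fields. The same holds if its Galois group has a non-abelian simple doubly transitive normal subgroup and $n$ is not a power of $4$.*

For an arbitrary Galois group we need a local condition. We write $\Delta_K$ for the discriminant.

**Theorem C.** *Let $K$ have degree $n\ge3$, and assume:*

*(a) $K$ has no totally real or CM subfield other than $\mathbb Q$;*

*(b) above every prime number there is an unramified prime of $K$.*

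*Then every field $L\not\cong K$ with the same shape has $|\Delta_L|>|\Delta_K|$. In particular, the shape is injective on the class of fields satisfying (a) and (b).*

For a field of degree $n$, write $|\Delta_K|=m(K)D(K)$, where $D(K)$ is the product of the primes $p\nmid 2n$ that divide $\Delta_K$ exactly once.

**Theorem D.** *Fix $n\ge3$ and $m\ge1$. All but finitely many totally real $S_n$-fields $K$ with $m(K)=m$ are determined, among all number fields, by their shape and $|\Delta_K|$. For $n=3,4,5$, these two invariants determine $100\%$ of totally real $S_n$-fields, ordered by discriminant.*

Two earlier ideas enter the proofs. Harron exploited the irrationality of the shape of a complex cubic field. We do the same by letting the Galois group act on a similarity. The entries of the matrix of a similarity are essentially the Casimir elements of [MR], and the plan of proving them integral and then bounding them at infinity comes from there.

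In Chapter §1 we attach a matrix to a similarity. All its Galois conjugates are unitary up to a scalar, and this forces it to commute, up to a character, with the products of two complex conjugations.

In Chapter §2 we prove Theorem B and the first half of Theorem A. The main obstacle is a pair of arithmetically equivalent fields, which we exclude by looking at the different.

In Chapter §3 we prove Theorem C, and in Chapter §4 we prove Theorem D.

In Chapter §5 we give the examples that complete Theorem A, and say what remains open.

The classification of finite simple groups is used only for the last sentence of Theorem B.

## Chapter 0. Notations

We take $\overline{\mathbb Q}\subset\mathbb C$, with ring of integers $\overline{\mathbb Z}$. We put $G=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and let $c\in G$ be complex conjugation.

In Chapters 1–4, $K$ and $L$ are fields of degree $n\ge3$, and
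$$X=\mathrm{Hom}(K,\overline{\mathbb Q}),\qquad Y=\mathrm{Hom}(L,\overline{\mathbb Q}).$$
We have $K\cong L$ if and only if $X\cong Y$ as $G$-sets. For $H\subseteq G$, let $H_X$ be its image in $\mathrm{Sym}(X)$. The *Galois group of $K$* is the permutation group $G_X$.

The space $\mathbb C^X$ has the standard basis $e_x$ and the standard Hermitian form, and $P_ge_x=e_{gx}$ for $g\in G$. We write $J$ for the matrix of ones, and $\pi=I-J/n$ for the orthogonal projection onto
$$V_X=\Big\{v\in\mathbb C^X:\ \sum_xv_x=0\Big\}.$$
We use the same letters for $Y$. A star denotes the conjugate transpose, and $G$ acts on algebraic matrices entry by entry.

We embed $K$ in $\mathbb C^X$ by $\alpha_x=x(\alpha)$, so that $g(\alpha_x)=\alpha_{gx}$. Hermitian products of elements of $K$ are real. The lattice
$$\Lambda_K=\pi(\mathcal O_K)\subset K$$
has rank $n-1$ and Gram determinant $|\Delta_K|/n$. Any basis of it is a $\mathbb C$-basis of $V_X$. The *shape* of $K$ is the similarity class of $\Lambda_K$. We write $\mathfrak d$ for the different of $K$.

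## Chapter 1. Similarities

### 1.1 The group $N$

Let $N\subset G$ be the closed subgroup generated by the products of two conjugates of $c$. It is normal, and it is generated by the commutators $c\,gcg^{-1}$. Hence $N$ fixes all roots of unity, $N_X\subseteq[G_X,G_X]$, and $c$ is central in $G/N$.

A number field is fixed by $N$ exactly when all conjugates of $c$ agree on it, that is, when it is totally real or CM. Galois theory therefore gives:

**(1.1.1) Lemma:** *$N$ is transitive on $X$ if and only if $K$ has no totally real or CM subfield other than $\mathbb Q$.*

This applies when $G_X$ is primitive and $K$ has a complex place. Indeed, such a field has no intermediate subfield, while a CM field of degree at least $3$ has one.

### 1.2 The matrix of a similarity

From now until the end of Chapter 4, assume that $K$ and $L$ have the same shape. Fix an isomorphism $\Lambda_K\to\Lambda_L$ that multiplies square norms by $\lambda>0$. Extend it $\mathbb C$-linearly to $V_X\to V_Y$, and by zero on the constant vectors. Let $t=(t_{yx})$ be its matrix.

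The entries of $t$ are algebraic, its row sums and column sums vanish, and
$$t^*t=\lambda\pi,\qquad tt^*=\lambda\pi,\qquad \lambda^{n-1}=|\Delta_L/\Delta_K|.\tag{1.2.1}$$
For $\alpha\in\Lambda_K$, apply $g\in G$ to $\sum_xt_{yx}\alpha_x=(t\alpha)_y$. Since $\Lambda_K$ spans $V_X$ and the row sums vanish, we obtain
$$g(t_{yx})=t_{gy,gx},\qquad\text{that is,}\qquad g(t)=P_g^{-1}tP_g.\tag{1.2.2}$$

Put $\rho=\sqrt\lambda$. By (1.2.1), $g(\rho)/\rho$ is a root of unity for every $g\in G$. As $N$ fixes the roots of unity, $\chi(\nu)=\nu(\rho)/\rho$ is a character of $N$. It satisfies $\chi(g\nu g^{-1})=g(\chi(\nu))$, so its kernel is normal in $G$.

**(1.2.3) Proposition:** *For $\nu\in N$ we have $\nu(t)=\chi(\nu)t$. Equivalently,*
$$t_{\nu y,\nu x}=\chi(\nu)\,t_{yx},\qquad\text{or}\qquad tP_\nu=\chi(\nu)P_\nu t.$$

**Proof:** Put $u=t/\rho$ and let $g\in G$. By (1.2.2), $g(u)$ is obtained from $u$ by permuting rows and columns and multiplying by a root of unity. Hence $g(u)^*g(u)=\pi$.

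Applying $g$ to $u^*u=\pi$ gives $g(u^*)g(u)=\pi$ as well. Both $g(u)^*$ and $g(u^*)$ kill the constant vectors, and the image of $g(u)$ is $V_Y$. Therefore $g(u)^*=g(u^*)$.

This says that $cg(u_{yx})=gc(u_{yx})$ for all $g,y,x$. So $N$ fixes $u$, and $\nu(t)=\nu(\rho)u=\chi(\nu)t$. ∎

**(1.2.4) Corollary:** *An element $\nu\in N$ acts trivially on $X$ if and only if it acts trivially on $Y$, and then $\chi(\nu)=1$.*

**Proof:** If $\nu$ acts trivially on one of the two sets, (1.2.3) shows that it acts by the scalar $\chi(\nu)^{\pm1}$ on the sum-zero space of the other. A permutation that acts there as a scalar preserves every two-element subset. Since $n\ge3$, it is the identity. ∎

We identify $N_X$ with $N_Y$, and regard $\chi$ as a character of this finite group.

### 1.3 Denominators

**(1.3.1) Lemma:** *For $x\in X$ and $y,y'\in Y$,*
$$t_{yx}-t_{y'x}\in x(\mathfrak d^{-1})\,\overline{\mathbb Z}.$$

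**Proof:** Let $\omega_i$ be a $\mathbb Z$-basis of $\mathcal O_K$, and let $\omega_i^\vee\in\mathfrak d^{-1}$ be its dual basis for the trace. Then $e_x=\sum_ix(\omega_i^\vee)\,\omega_i$ in $\mathbb C^X$. We have $t\omega_i=\pi\beta_i$ for some $\beta_i\in\mathcal O_L$. Hence
$$t_{yx}-t_{y'x}=\sum_ix(\omega_i^\vee)\big(y(\beta_i)-y'(\beta_i)\big).\qquad∎$$

## Chapter 2. Fields with a complex place

### 2.1 Designs

In this section $K$ may have any signature. We assume that a normal subgroup $H\subseteq G$ fixes the entries of $t$ and is doubly transitive on $X$.

**(2.1.1) Lemma:** *There is a $G$-invariant $Y\times X$ matrix $A$ of zeros and ones, with $k$ ones in every row and every column, such that*
$$1\le k<\frac n2,\qquad A^{\top}A=(k-\mu)I+\mu J,\qquad \mu=\frac{k(k-1)}{n-1}\in\mathbb Z,$$
*and $t=a\,(A-kJ/n)$ with $a\in\mathbb Q^\times$.*

**Proof:** By (1.2.2), $t$ is an isomorphism of $H$-modules $V_X\to V_Y$. The module $V_X$ is irreducible and non-trivial. So $H$ is transitive on $Y$ and has exactly two orbits on $Y\times X$.

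Let $A$ be the indicator matrix of an orbit of size at most $n^2/2$. Its row sums and column sums have a common value $k\le n/2$. The matrix $A^\top A$ is $H$-invariant, so it has the stated form, and its row sums give the value of $\mu$. If $n=2k$, then $2k-1$ divides $k-1$, which forces $n=2$. So the two orbits have different sizes. Since $G$ permutes them, it preserves each.

The matrix $t$ is constant on the two orbits and has zero row sums, so $t=a(A-kJ/n)$. Now (1.2.2) gives $g(a)=a$ for all $g\in G$. ∎

Thus $A$ is the incidence matrix of a symmetric design. If $k=1$, it is a $G$-equivariant bijection and $K\cong L$.

**(2.1.2) Corollary:** *If moreover $H_X\supseteq A_n$, then $K\cong L$.*

**Proof:** For $n\le4$, the bound $k<n/2$ gives $k=1$. For $n\ge5$, the rows of $A$ form an $A_n$-stable family of at most $n$ subsets of $X$ of size $k$. Hence $\binom nk\le n$, and again $k=1$. ∎

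**(2.1.3) Proposition:** *If $k>1$, then $k-\mu=s^2$ for an integer $s>1$, and every prime factor of $s$ divides $n$.*

**Proof:** We have $k-\mu=k(n-k)/(n-1)>1$, so $A$ is invertible. It is $G$-invariant, so $\mathbb C^X\cong\mathbb C^Y$ as $G$-modules. The Artin conductors of these modules are $|\Delta_K|$ and $|\Delta_L|$. Hence $\lambda=1$ by (1.2.1).

On the other hand, $t^*t=a^2(k-\mu)\pi$. As $a$ is rational, $k-\mu=s^2$ with $s>1$ an integer, and $a=\pm1/s$.

Every column of $t$ has two entries that differ by $1/s$. By (1.3.1), $s$ divides $\mathfrak d$. Let $p\mid s$, and let $\mathfrak p\mid p$ be a prime of $K$ with ramification index $e_{\mathfrak p}$. Then $\mathfrak p^{e_{\mathfrak p}}$ divides $\mathfrak d$, so $p\mid e_{\mathfrak p}$ by Dedekind's theorem on the different. This holds for all $\mathfrak p\mid p$. Hence $p$ divides $n=\sum_{\mathfrak p\mid p} e_{\mathfrak p}f_{\mathfrak p}$. ∎

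For the rest of the chapter, $K$ has a complex place and $G_X$ is primitive. By (1.1.1), $N_X$ is transitive.

**(2.1.4) Remark:** Let $S\subseteq N_X$ be perfect, doubly transitive and normal in $G_X$. Then $\chi$ is trivial on $S$. By (1.2.3), the preimage $H$ of $S$ in $N$ satisfies the assumptions of this section.

### 2.2 Prime degree

**(2.2.1) Theorem:** *If $n$ is an odd prime, then $K\cong L$.*

**Proof:** We use two classical facts about a transitive group of prime degree $n$. If it is not solvable, it is doubly transitive (Burnside). If it is solvable, it has a unique subgroup of order $n$ (Galois).

*$N_X$ is not solvable.* Let $S$ be the last term of its derived series. It is a non-trivial normal subgroup of $G_X$, hence transitive. It is perfect, hence doubly transitive. So (2.1.4) applies. If $k>1$, then (2.1.3) gives a common prime factor of $s$ and $n$. This is impossible, because $s^2\le k<n$. So $k=1$.

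*$N_X$ is solvable.* Its subgroup $C$ of order $n$ is normal in $G_X$. Hence $G_X\subseteq\mathrm{AGL}_1(\mathbb F_n)$, and $N_X\subseteq[G_X,G_X]\subseteq C$. Thus $N_X=C$. By (1.2.4), $C$ acts faithfully on $Y$, and so acts regularly on both $X$ and $Y$.

Let $\mathcal I$ be the set of $C$-equivariant bijections $X\to Y$. It is a torsor under $C$. The group $G$ acts on it by $f\mapsto gfg^{-1}$. This action is affine, its linear part is conjugation on $C$, and $N$ acts trivially.

The image of $c$ in $G_X$ has order $2$, so it inverts $C$. As $n$ is odd, $c$ has exactly one fixed point in $\mathcal I$. Since $c$ is central in $G/N$, this point is fixed by $G$. It is an isomorphism of $G$-sets $X\to Y$. ∎

This proves the first half of Theorem A, and Theorem B for $n=3$.

### 2.3 Simple groups

**(2.3.1) Theorem:** *Suppose that $G_X$ has a non-abelian simple doubly transitive normal subgroup $S$. If $S=A_n$, or if $n$ is not a power of $4$, then $K\cong L$.*

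**Proof:** A doubly transitive group of degree at least $3$ has trivial centralizer in the symmetric group. Hence $1\ne[S,N_X]\subseteq S\cap N_X$, and so $S\subseteq N_X$. Thus (2.1.4) applies. For $S=A_n$ we conclude by (2.1.2).

In general, suppose $k>1$. Kantor [K] proved that a symmetric design with $1<k<n/2$ and a doubly transitive automorphism group is one of the following.

1. The points and hyperplanes of $\mathbb P^{d-1}(\mathbb F_q)$, with $d\ge3$. Here $n\equiv1\pmod q$ and $k-\mu=q^{d-2}$.
2. A design with $(n,k,\mu)=(11,5,2)$.
3. A design with $(n,k,\mu)=(176,50,14)$.
4. A design with $n$ a power of $4$.

Proposition (2.1.3) excludes the first case because $q$ is prime to $n$. It excludes the second because $3$ is not a square, and the third because $s=6$ and $3\nmid176$. ∎

### 2.4 Quartic fields

**(2.4.1) Theorem:** *If $n=4$ and $G_X$ is $A_4$ or $S_4$, then $K\cong L$.*

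**Proof:** The group $N_X$ is either $A_4$ or the Klein group $W$. The kernel of $\chi|_W$ is $G$-stable and has index at most $2$ in $W$, so $\chi|_W=1$. By (1.2.3), $V_X\cong V_Y$ as $W$-modules. Hence $W$ acts regularly on $Y$.

Let $\mathcal I$ be the $W$-torsor of $W$-equivariant bijections $X\to Y$. As before, $G$ acts on it by affine maps, and we want a fixed point. An affine map whose linear part has order $3$ has exactly one fixed point.

If $N_X=A_4$, then $N$ acts on $\mathcal I$ through $A_4/W$. So it has exactly one fixed point, and $G$ fixes that point because $N$ is normal.

Now let $N_X=W$, so that $N$ acts trivially on $\mathcal I$. Let $M\subset G$ be the preimage of $W\subset G_X$. An element $g\in M$ acts on $\mathcal I$ as translation by some $\xi(g)\in W$. It suffices to show that $\xi$ is trivial. For then $G$ acts through $G/M$, which is $A_3$ or $S_3$, and it fixes the unique fixed point of $A_3$.

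The element $c$ is central in $G/M$ and $c^2=1$, so $c\in M$. Its conjugates lie in $cN$. Hence $\xi(c)$ is $G$-invariant, and therefore trivial.

Identify $Y$ with $X$ by an element of $\mathcal I$. Then $t$ commutes with $W$, so
$$t=\sum_\psi t_\psi e_\psi,\qquad |t_\psi|=\rho.$$
Here $\psi$ runs over the three non-trivial characters of $W$, and $e_\psi$ is the rational projector onto the $\psi$-eigenline. If $g\in M$ acts on $X$ as $w\in W$, it acts on $Y$ as $\xi(g)w$. So (1.2.2) gives
$$g(t_\psi)=\psi(\xi(g))\,t_\psi .$$
Taking $g=c$, we see that $t_\psi$ is real, so $t_\psi=\pm\rho$. Therefore $\psi(\xi(g))=g(\rho)/\rho$ is independent of $\psi$. Only the identity of $W$ has this property. ∎

This completes the proof of Theorem B.

## Chapter 3. Arbitrary Galois groups

In this chapter $K$ satisfies conditions (a) and (b) of Theorem C. Nothing is assumed about $L$ beyond its shape.

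### 3.1 Integrality

**(3.1.1) Lemma:** *All the differences $t_{yx}-t_{y'x}$ are algebraic integers.*

**Proof:** Fix a maximal ideal $\mathfrak P$ of $\overline{\mathbb Z}$. By (b), there is $x_0\in X$ such that $x_0^{-1}(\mathfrak P)$ is an unramified prime of $K$. By (1.3.1), the differences in the column $x_0$ are integral at $\mathfrak P$.

By (a) and (1.1.1), every $x\in X$ equals $\nu x_0$ for some $\nu\in N$. By (1.2.3), the column $x$ is a permutation of the column $x_0$, multiplied by a root of unity. So its differences are integral at $\mathfrak P$ too. ∎

### 3.2 Roots

Call the lines $\mathbb C(e_x-e_{x'})$, for $x\ne x'$, the *root lines* of $V_X$, and similarly for $V_Y$.

**(3.2.1) Proposition:** *We have $\lambda\ge1$. If $\lambda=1$, then $K\cong L$.*

**Proof:** For $y\ne y'$, put $w=t^\top(e_y-e_{y'})$. Its coordinates are algebraic integers by (3.1.1). They have sum zero, and $\|w\|^2=2\lambda$ by (1.2.1). So at least two of them are non-zero.

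By (1.2.2), each conjugate $g(w)$ is a permutation of the vector $t^\top(e_{gy}-e_{gy'})$. It therefore has square norm $2\lambda$ too. For a non-zero algebraic integer $z$, the mean of $|g(z)|^2$ over $G$ is at least $1$, by the inequality of arithmetic and geometric means. Averaging over $G$, we get
$$2\lambda\ \ge\ \#\{x:w_x\ne0\}\ \ge\ 2.$$

Suppose $\lambda=1$. Then $w$ has exactly two non-zero coordinates. So the isometry $t^\top:V_Y\to V_X$ takes root lines to root lines.

Regard root lines as edges of the complete graph. Two of them are non-orthogonal exactly when the edges meet. Pairwise meeting edges either share a vertex or form a triangle, and the three lines of a triangle are linearly dependent. So the sets of $n-1$ independent, pairwise non-orthogonal root lines are exactly the stars of the vertices. Hence $t^\top$ takes stars to stars, and defines a bijection $Y\to X$.

Root lines are defined over $\mathbb Q$. So for a root line $\ell$ we have $g(t)^\top\ell=g(t^\top\ell)=t^\top\ell$. By (1.2.2), this reads $t^\top P_g\ell=P_gt^\top\ell$. The bijection is therefore $G$-equivariant. ∎

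Since $\lambda^{n-1}=|\Delta_L/\Delta_K|$, Theorem C follows.

**(3.2.2) Remark:** If every prime of $K$ above $p$ is ramified, then $v_p(\Delta_K)\ge n/2$. So (b) holds whenever $v_p(\Delta_K)<n/2$ for all $p$.

## Chapter 4. Totally real fields

In this chapter $K$ is totally real, $G_X=S_n$, and $|\Delta_L|=|\Delta_K|=mD$, where $m=m(K)$ and $D=D(K)$. Thus $\lambda=1$.

The group $N$ acts trivially on $X$, hence on $Y$ by (1.2.4). So $c$ is central in both $G_X$ and $G_Y$.

### 4.1 The primes dividing $D$

The following lemma is a variant of the integrality results of [MR].

**(4.1.1) Lemma:** *The entries of $t$ are integral at every prime above a prime $p\mid D$.*

**Proof:** Let $R\subset\overline{\mathbb Q}$ be a valuation ring above $p$. Put $B(v,w)=\sum_xv_xw_{cx}$, and define $B$ in the same way on $\mathbb C^Y$. This bilinear form agrees with the Hermitian product on $\Lambda_K$ and on $\Lambda_L$. So $t:V_X\to V_Y$ preserves it. Since $p\nmid n$, the form $B$ is unimodular on
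$$E_X=V_X\cap R^X=\pi(R^X).$$

As $p$ is odd and divides $\Delta_K$ exactly once, the inertia group acts on $X$ through a single transposition $(x_1\,x_2)$. The $R$-span of $\mathcal O_K$ is then
$$\{v\in R^X:\ v_{x_1}\equiv v_{x_2}\bmod\sqrt p\}.$$
Indeed, it is contained in this module, and both have determinant $\sqrt p$ up to a unit.

Put $r=e_{x_1}-e_{x_2}$ and $E'=\{v\in E_X:v_{x_1}=v_{x_2}\}$. Since $c$ commutes with the transposition, $r$ is $B$-orthogonal to $E'$, and $B(r,r)=\pm2$ is a unit. Let $M_X$ be the $R$-span of $\Lambda_K$, and let $M_X^\vee$ be its dual for $B$. Then
$$E_X=Rr\oplus E',\qquad M_X=\sqrt p\,Rr\oplus E',\qquad M_X^\vee=\tfrac1{\sqrt p}Rr\oplus E'.$$
Hence $E_X=M_X+\sqrt p\,M_X^\vee$. The same argument gives $E_Y=M_Y+\sqrt p\,M_Y^\vee$.

Now $t$ maps $M_X$ onto $M_Y$ and preserves $B$, so it maps $E_X$ onto $E_Y$. Its columns $t\pi e_x$ therefore lie in $R^Y$. ∎

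### 4.2 Finiteness

Let $F_{n,m}$ be the field generated by all algebraic integers of degree at most $n^2$ whose conjugates have absolute value at most $nm$. There are finitely many such integers, so $F_{n,m}$ is a finite Galois extension of $\mathbb Q$.

**(4.2.1) Proposition:** *If some prime $p\mid D$ is unramified in $F_{n,m}$, then $K\cong L$.*

**Proof:** The column sums of $t$ vanish, so $nt_{yx}=\sum_{y'}(t_{yx}-t_{y'x})$. By (1.3.1), and since $\mathfrak d$ divides $\Delta_K$, the number $nm\,t_{yx}$ is integral at all primes not dividing $D$. By (4.1.1) it is integral at the remaining primes.

The entries of $t$ have absolute value at most $1$, and $G$ permutes them by (1.2.2). Hence they lie in $F_{n,m}$.

Thus the normal subgroup $H=\mathrm{Gal}(\overline{\mathbb Q}/F_{n,m})$ fixes $t$. It contains the inertia groups above $p$. So $H_X$ is a normal subgroup of $S_n$ containing a transposition, that is, $H_X=S_n$. Now apply (2.1.2). ∎

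**Proof of Theorem D:** If $K\not\cong L$, then $D$ divides the discriminant of $F_{n,m}$ by (4.2.1). So $|\Delta_K|=mD$ is bounded in terms of $n$ and $m$. Hermite's theorem leaves finitely many fields $K$.

Now let $n\in\{3,4,5\}$, and order the totally real $S_n$-fields by discriminant. We use the following consequence of Bhargava's count of fields with prescribed local conditions [B]. The fields with $p^2\nmid\Delta_K$ for all primes $p>P$ have a density, and this density tends to $1$ as $P\to\infty$.

For these fields $m(K)$ is bounded in terms of $n$ and $P$, because each $v_p(\Delta_K)$ is bounded in terms of $n$. So only finitely many of them are exceptions. Letting $P\to\infty$, we see that the exceptions have density $0$. ∎

## Chapter 5. Examples and problems

An isometry $\mathcal O_K\to\mathcal O_L$ that fixes $1$ induces an isometry $\Lambda_K\to\Lambda_L$. In each example below with $n>2$ we exhibit such an isometry. The constructions are elementary, and we claim no novelty for them.

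### 5.1 Degrees that are not odd primes

**(5.1.1) $n=2$.** All lattices of rank one are similar, so all imaginary quadratic fields have the same shape.

**(5.1.2) $n\ge4$ a power of $2$.** Let $\theta_\pm$ be a root of $T^n\mp2$. These polynomials are Eisenstein at $2$, and their discriminants are powers of $2$ up to sign. So the rings of integers are $\mathbb Z[\theta_\pm]$.

In both rings the powers $\theta_\pm^j$, for $0\le j<n$, are orthogonal, with square norms $n\,2^{2j/n}$. Both fields have complex places, and exactly one has a real place.

**(5.1.3) $n=rs$, with $r$ an odd prime and $s\ge2$.** Take a field $F$ of degree $s$ with a complex place. Choose distinct primes $p_1,p_2\equiv1\pmod r$ not dividing $\Delta_F$, and put $f=p_1p_2$. There are $r-1\ge2$ cyclic fields of degree $r$ and conductor $f$. Let $C\ne C'$ be two of them.

Their rings of integers are isometric (cf. [CP]). To see this, let $\eta\in C$ be the trace of a primitive $f$-th root of unity, and let $\sigma$ generate $\mathrm{Gal}(C/\mathbb Q)$. The Gauss sums modulo $f$ of the non-trivial characters of this group have absolute value $\sqrt f$, and that of the trivial character is $1$. Fourier inversion gives
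$$\langle\sigma^i\eta,\sigma^j\eta\rangle=f\delta_{ij}-\frac{f-1}{r},\qquad\sum_i\sigma^i\eta=1.$$
This Gram matrix has determinant $f^{r-1}=\Delta_C$, so the $\sigma^i\eta$ are an integral basis. The same formulas hold in $C'$. We obtain an isometry $\mathcal O_C\to\mathcal O_{C'}$ fixing $1$.

The discriminants of $F$ and $C$ are coprime, so $\mathcal O_{FC}=\mathcal O_F\otimes\mathcal O_C$ as Euclidean lattices, and likewise for $C'$. Hence $FC$ and $FC'$ have degree $n$, complex places, and the same shape.

They are not isomorphic. Otherwise $CC'\subseteq\widetilde FC$, where $\widetilde F$ is the Galois closure of $F$. But $CC'\cap\widetilde F$ is unramified at every prime, hence equal to $\mathbb Q$. So $[\widetilde FCC':\widetilde F]=r^2>r$, a contradiction.

This completes the proof of Theorem A.

### 5.2 The local condition

Condition (b) cannot be dropped from Theorem C. Put
$$\beta=\sqrt[3]2,\qquad F=\mathbb Q(\beta),\qquad \varepsilon=\beta-1,\qquad K_\pm=F(\sqrt{\pm\beta\varepsilon}).$$
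The element $\varepsilon$ is a unit of norm $1$. The polynomials $T^2\mp\beta\varepsilon$ are Eisenstein at $(\beta)$, and their discriminants are prime to all other primes of $F$. So
$$\mathcal O_{K_\pm}=\mathcal O_F\oplus\mathcal O_F\sqrt{\pm\beta\varepsilon},$$
and the evident $\mathcal O_F$-linear map between these rings is an isometry fixing $1$. The field $K_+$ has a real place and $K_-$ has none.

Both fields satisfy (a). They contain $F$, so they are neither totally real nor CM. A cubic polynomial with a root in $K_\pm$ has a root in $F$, so every cubic subfield is isomorphic to $F$.

Finally, suppose there is a quadratic subfield $\mathbb Q(\sqrt d)$. Then $\pm\beta\varepsilon\in d\,F^{\times2}$, and taking norms gives $d\in\pm2\,\mathbb Q^{\times2}$. Since $2=\beta^3$, it follows that $\varepsilon$ is a square in $F$. But $\varepsilon\equiv2$ modulo the prime $(5,\beta-3)$, whose residue field is $\mathbb F_5$, and $2$ is not a square there.

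### 5.3 Problems

Every pair of fields in this chapter with $n>2$ has intermediate subfields. We do not know whether every field of degree at least $3$ with a complex place and a primitive Galois group is determined by its shape. Proposition (2.1.3) does not exclude the doubly transitive designs on $4^j$ points. We also do not know whether the density statement of Theorem D holds for $n\ge6$.
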